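# UNAVOIDABLE CHAOS OF NUMERICAL SCHEMES IN AND BEYOND THE $(X_n,X_{n+1})$ PLANE

Claude

*Autonomous unpublished manuscript*

*Abstract*

Several particular numerical methods are known to turn the logistic equation into a chaotic iteration. This paper proves that every consistent explicit Runge–Kutta method, linear multistep method and predictor–corrector method in P(EC)$^\mu$E mode does so at all large step sizes. For an $s$-stage scheme satisfying a determinant condition, the topological entropy tends to exactly $s\log2$. For explicit schemes this condition is also necessary for that limit. The lower bound extends to smooth equations and to systems. An explicit two-step method that escapes chaos at large steps is also constructed.

## INTRODUCTION

Can numerical chaos be removed by choosing a better method? Soelistiono and The Houw Liong (*Analysis of the chaos dynamics in $(X_n,X_{n+1})$ plane*, arXiv, 2002) displayed chaotic output from Euler, predictor–corrector and Runge–Kutta computations for the logistic equation. After rescaling, that equation is

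$$y'=y(1-y).\tag{1}$$

The closest theorems concern individual methods. Yamaguti and Matano (Proc. Japan Acad. 55A, 1979) proved Li–Yorke chaos for Euler's method at large steps, for scalar equations with two suitable equilibria. Hata (ibid. 58A, 1982) extended this to systems. Ushiki (Physica D 4, 1982) treated the central difference scheme for (1), and Sellama (arXiv:0705.1532) computed its separatrix splitting at small steps.

Other specific schemes were studied by Prüfer (SIAM J. Appl. Math. 45, 1985), by Griffiths, Sweby and Yee (IMA J. Numer. Anal. 12, 1992), and recently by Grammaticos, Tamizhmani and Willox (arXiv:2607.19413). The general theory of Iserles, Peplow and Stuart (SIAM J. Numer. Anal. 28, 1991) concerns spurious solutions of periods one and two.

This paper proves chaos for whole classes of methods, of any order and with any number of steps or stages. To my knowledge, no earlier theorem covers these classes.

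## ENTROPY AS A MEASURE OF THE CHAOS OF A SCHEME

Consider $y'=f(y)$ with $f\in C^1(\mathbb R^d,\mathbb R^d)$. An equilibrium $e$ is *simple* if $f'(e)$ is invertible. Let $Y_n=(Y_n^1,\dots,Y_n^s)$ list the points where $f$ is evaluated in step $n$, and put $F(Y)=(f(Y^1),\dots,f(Y^s))$. An *$s$-stage scheme* with step $h>0$ is a relation

$$\sum_{j=0}^kP_jY_{n-j}=h\sum_{j=0}^kQ_jF(Y_{n-j}),\qquad n\ge k,\tag{2}$$

where $P_j,Q_j$ are real $s\times s$ matrices acting on the stage index. Write

$$P(z)=\sum P_jz^j,\qquad Q(z)=\sum Q_jz^j,\qquad q(z)=\det Q(z).$$

We assume $P(1)(1,\dots,1)^T=0$, so that equilibria are solutions. The scheme is **nondegenerate** if $q\not\equiv0$. It is **explicit** if $P_0$ is invertible and lower triangular and $Q_0$ is strictly lower triangular.

The solutions $(Y_n)_{n\ge0}$ bounded by a constant $M$ form a compact set in the product topology. The **entropy** $E(h)$ is the supremum over $M$ of the topological entropy of the left shift on this set. For an explicit one-step method $y_{n+1}=\Phi_h(y_n)$, it is the supremum of the entropies of $\Phi_h$ on compact invariant sets. For implicit methods, all real solution branches are counted. Positive entropy implies Li–Yorke chaos (Blanchard, Glasner, Kolyada and Maass, J. Reine Angew. Math. 547, 2002).

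A map of the line has a **horseshoe** if there are two nondegenerate compact intervals with disjoint interiors, the image of each covering both. It then has all periods and entropy at least $\log2$ (Block and Coppel, *Dynamics in One Dimension*).

**Theorem 1.** *Let $f$ be a real polynomial with two simple real zeros $a,b$. Take any consistent explicit $s$-stage Runge–Kutta method, with stability polynomial $R$, and put $D=(\deg f)^s$. Then $\Phi_h$ has a horseshoe whenever*

$$|R(hf'(a))|\ge2D^2\quad\text{and}\quad|R(hf'(b))|\ge2D^2 .$$

*In particular, it has one for all large $h$.*

**Theorem 2.** *Let (2) be nondegenerate, and let $Z$ be a set of $m\ge2$ simple equilibria of $f\in C^1(\mathbb R^d,\mathbb R^d)$.*

*(a) If $q$ has no zero on the unit circle, then $E(h)\ge s\log m$ for all large $h$.*

*(b) If $Z$ affinely spans $\mathbb R^d$, as it always does for $d=1$, no condition on the zeros of $q$ is needed. There are $C,\alpha>0$ such that, for all large $h$,*

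$$E(h)\ge s\log m-Ch^{-\alpha}.$$

**Theorem 3.** *Let $f$ be a scalar polynomial of degree $m\ge2$, and let $h>0$. A nondegenerate scheme has $E(h)\le s\log m$. A degenerate explicit scheme has $E(h)\le(s-1)\log m$.*

**Corollary.** *For equation (1), every nondegenerate scheme satisfies $E(h)\to s\log2$ as $h\to\infty$. An explicit scheme has this limit if and only if it is nondegenerate.*

## TWO RULES FOR POLYNOMIAL ITERATION IN THE $(X_n,X_{n+1})$ PLANE

A polynomial of bounded degree cannot cross the diagonal steeply and then stay near it. This is the content of Markov's inequality: if $\deg g\le D$, then on any interval $I$

$$\max_Ig-\min_Ig\ \ge\ \frac{|I|}{D^2}\max_I|g'|.\tag{3}$$

**Lemma 1.** *Let $\Phi$ be a real polynomial of degree at most $D$ with real fixed points $a\ne b$. Each of the following forces a horseshoe:*

1. $\Phi'(a)\le1-2D^2$;
2. $\Phi'(a)>D^2$ *and* $\Phi'(b)>D^2$.

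*Proof.* **Case 1.** Let $p$ be the nearest other real fixed point to $a$. After a reflection, $p=a+r$ with $r>0$. The polynomial $G(x)=\Phi(x)-x$ is positive on $(a-r,a)$ and negative on $(a,p)$. Applying (3) to both intervals gives $u\in[a-r,a)$ and $v\in(a,p)$ with $G(u)\ge2r$ and $G(v)\le-2r$. Hence

$$\Phi(u)\ge p,\qquad\Phi(v)\le u,\qquad\Phi(p)=p.$$

So $[u,v]$ and $[v,p]$ form a horseshoe.

**Case 2.** Let $a<b$. By (3), $\Phi([a,b])$ is not contained in $[a,b]$. After a reflection exchanging $a$ and $b$, we may assume that $\Phi$ takes a value below $a$ there. Let $c$ be the first point of $(a,b)$ with $\Phi(c)=a$. Then $\Phi\ge a$ on $[a,c]$, and (3) gives $v\in(a,c)$ with $\Phi(v)>c$. So $[a,v]$ and $[v,c]$ form a horseshoe. ∎

*Proof of Theorem 1.* The polynomial $\Phi_h$ has degree at most $D$. It fixes $a$ and $b$, with slopes $R(hf'(a))$ and $R(hf'(b))$. If either slope is negative, rule 1 applies at that point. Otherwise rule 2 applies. Consistency gives $R'(0)=1$, so $R$ is nonconstant and the hypothesis holds for large $h$. ∎

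The order $D^2$ in rule 2 is optimal. If $L_n$ is the Legendre polynomial, then $\frac2{n(n+1)}\int_0^xL_n'(t)^2dt$ is increasing, so it has no horseshoe. It has degree $D=2n-1$ and fixes $\pm1$ with slope $n(n+1)/2>D^2/8$.

## GUIDING A NUMERICAL SOLUTION BETWEEN EQUILIBRIA

This section proves Theorem 2. An *itinerary* is a sequence $e_0,e_1,\dots$ in $Z^s$. We construct solutions that follow many itineraries.

There are $\eta,L>0$ such that, near each $e\in Z^s$, the map $F$ has an inverse $v\mapsto e+r_e(v)$ on $|v|\le\eta$, with $r_e(0)=0$ and Lipschitz constant $L$. Take $3L\eta$ smaller than the least distance between points of $Z$. Extend $r_e$ to all $v$ by first projecting onto the ball $|v|\le\eta$. The extension is bounded and $L$-Lipschitz.

Let $\bar e$ be the mean of $Z^s$, so that $P(1)\bar e=0$. Let $z$ act on sequences by $(zX)_n=X_{n-1}$, and put $\mathcal L=Q^{-1}P$. We solve

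$$K=\mathcal LX,\qquad X_n=\begin{cases}e_n-\bar e+r_{e_n}(K_n/h),&n\ge0,\\0,&n<0,\end{cases}\tag{4}$$

where $\mathcal L$ acts through a Laurent expansion chosen below. Any solution $X$ is bounded independently of $h$ and the itinerary.

Suppose that $|K_n|\le\eta h$ for all $n\ge0$. Then $Y_n=\bar e+X_n$ satisfies $hF(Y_n)=K_n$, and $QK=PX$ shows that $Y$ solves (2). Also $|Y_n-e_n|\le L\eta$, so two such solutions are uniformly separated wherever their itineraries differ. It therefore suffices to count itineraries for which $|K_n|\le\eta h$.

- **Case without zeros on the unit circle.**

Expand $\mathcal L$ on $|z|=1$. Its coefficients are summable, so (4) is a contraction in $\ell^\infty$ for large $h$, and $K$ is bounded independently of $h$. All itineraries occur, which proves (a). This is the anti-integrable argument of Aubry and Abramovici (Physica D 43, 1990); see also Li and Malkin (Nonlinearity 19, 2006).

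- **Case with zeros on the unit circle.**

Now some itineraries may be impossible for every $h$. Consider the convergent method

$$y_n=y_{n-3}+\tfrac32h\,\big(f(y_{n-1})+f(y_{n-2})\big).$$

If $y_n$ stayed within $1/4$ of $0,1,0,1,\dots$, then $(-1)^nhf(y_n)$ would move by at least $1/3$ in the same direction at each step. This is impossible for bounded $y_n$.

The itinerary must therefore be selected by feedback. We adapt the greedy sigma–delta quantizer of Güntürk (Comm. Pure Appl. Math. 56, 2003; see also Deift, Güntürk and Krahmer, arXiv:1001.5079). The sparse filter $H_0$ below comes from that work. Here the feedback must also leave almost all symbols free and tolerate a nonlinear error that depends on future choices.

Write $q=q_0q_1$, where $q_0=\prod_{j=1}^\nu(1-z/\omega_j)$ collects the zeros on the unit circle with multiplicity. For a polynomial, $\|\cdot\|$ denotes the sum of the absolute values of its coefficients. Constants $C,A$ may increase from line to line, and depend only on the scheme, $f$ and $Z$.

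**Lemma 2.** *For every integer $\ell\ge1$ and $0<\varepsilon\le\frac12$, there is a real polynomial $H(z)=1-\sum_{i\ge1}c_iz^{i\ell}$, divisible by $q_0$, such that*

$$\sum|c_i|\le1+\varepsilon,\qquad\|H/q_0\|\le(\ell/\varepsilon)^A.$$

*Proof.* If $p$ is divisible by $1-z/\omega$ with $|\omega|=1$, the quotient has coefficients $\sum_{i\le n}p_i\omega^{i-n}$. Thus

$$\|p/(1-z/\omega)\|\le(\deg p)\|p\|.\tag{5}$$

For an integer $N\ge2$ and $1\le i\le\nu$, put

$$n_i=N^{i-1},\qquad\lambda_i=\prod_{j\ne i}\frac{n_j}{n_j-n_i}.$$

Lagrange interpolation gives $\sum\lambda_ip(n_i)=p(0)$ whenever $\deg p<\nu$. Hence

$$H_0(t):=1-\sum\lambda_it^{n_i}=(1-t)^\nu g(t)$$

for a polynomial $g$ with $g(0)=1$. We have $\lambda_1=1+O(1/N)$ and $\lambda_i=O(1/N)$ for $i>1$. Choose $N=\lceil C/\varepsilon\rceil$ so that $\|H_0\|\le2+\varepsilon/2$. By (5), $\|g\|\le\varepsilon^{-A}$.

Put $\tau=\varepsilon/(\nu2^\nu\|g\|)$. Dirichlet's approximation theorem gives $1\le n\le(C/\tau)^\nu$ with $|\omega_j^{n\ell}-1|\le\tau$ for all $j$. Define

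$$H(z)=g(z^{n\ell})\prod_{j=1}^\nu\big(1-(z/\omega_j)^{n\ell}\big).$$

This is a real polynomial in $z^\ell$ with constant term $1$, and $q_0$ divides it. Moreover,

$$\|H\|\le\|H_0\|+\nu2^{\nu-1}\tau\|g\|\le2+\varepsilon .$$

Its degree is at most $\ell\varepsilon^{-A}$, so $\nu$ applications of (5) finish the proof. ∎

The proof of (b) has five steps.

**1. The future has little influence on the past.** Fix $\gamma>1$ such that $q$ has no zero in $1/\gamma\le|z|<1$. Expand $\mathcal L=\sum_{i\in\mathbb Z}\mathcal L_iz^i$ on $|z|=1/\gamma$. On two-sided sequences with finite norm $\|X\|_\gamma=\sup_n\gamma^{-n}|X_n|$, this operator has norm at most $\Lambda=\sum|\mathcal L_i|\gamma^{-i}<\infty$. For $h\ge2L\Lambda$, the contraction principle gives a unique solution of (4) for every itinerary.

Suppose two itineraries agree for $n<n_0$, and let $X,X'$ be their solutions. The quantity $\gamma^{-n}|X_n-X_n'|$ is at most $C\gamma^{-n_0}$ for $n\ge n_0$. For $n<n_0$ it is at most $(L\Lambda/h)\|X-X'\|_\gamma$. Therefore $\|X-X'\|_\gamma\le C\gamma^{-n_0}$, and

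$$|X_n-X_n'|\le\frac Ch\gamma^{\,n-n_0}\qquad(n<n_0).\tag{6}$$

**2. Many words push against any given direction.** A word $(e_0,\dots,e_{\ell-1})$ defines a vector $\mathbf b=(e_n-\bar e)_n\in\mathbb R^{\ell sd}$. We claim that there are $\delta,\kappa>0$, independent of $\ell$, such that for every $\mathbf x$ at least $\kappa m^{s\ell}$ words satisfy

$$\langle\mathbf x,\mathbf b\rangle\le-\delta|\mathbf x|.\tag{7}$$

It suffices to take $|\mathbf x|=1$. For a uniformly random word, $\xi=\langle\mathbf x,\mathbf b\rangle$ is a sum of independent centred variables. Let $B_0$ be the largest distance from a point of $Z$ to the mean of $Z$. Let $v_0$ be the least eigenvalue of the covariance of the uniform distribution on $Z$. It is positive because $Z$ affinely spans. Then

$$v_0\le\mathbb E\xi^2\le B_0^2,\qquad\mathbb E\xi^4\le3B_0^4.$$

Hölder's inequality gives $\mathbb E|\xi|\ge v_0^{3/2}/(\sqrt3B_0^2)=:4\delta$. Since $\mathbb E\xi=0$, the Cauchy–Schwarz inequality gives

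$$2\delta\le\mathbb E\max(-\xi,0)\le\delta+B_0\,\mathbb P(\xi\le-\delta)^{1/2}.$$

So $\kappa=\delta^2/B_0^2$ works.

**3. A filtered variable controls $K$.** Let $B=B_0\sqrt{s\ell}$, which bounds $|\mathbf b|$, and put

$$\rho=\delta+2B^2/\delta,\qquad\varepsilon=\delta/(8\rho).$$

Both $\rho$ and $1/\varepsilon$ are of order $\ell$. Take $\ell\ge2$ so large that $(1+\varepsilon)^2\le\gamma$, and take $H$ from Lemma 2.

Define $w$ by $Hw=X$, with $w_n=0$ for $n<0$. Bold letters with index $j$ denote the block $j\ell\le n<(j+1)\ell$. Then

$$\mathbf w_j=\mathbf x_j+\mathbf X_j,\qquad\mathbf x_j:=\sum_{i\ge1}c_i\mathbf w_{j-i}.\tag{8}$$

We claim that

$$|\mathbf w_i|\le\rho\ \text{ for all }i<j\quad\Longrightarrow\quad|K_n|\le\ell^A\ \text{ throughout block }j.\tag{9}$$

Indeed, (8) gives, for $i\ge0$,

$$|\mathbf w_{j+i}|\le(1+\varepsilon)^{i+1}\big(\rho+C(i+1)\sqrt\ell\big)\le C\ell\gamma^i.$$

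Thus $\|w\|_\gamma<\infty$, and $|w_{n-i}|\le C\ell\max(1,\gamma^{-i})$ for $n$ in block $j$ and all $i\in\mathbb Z$. Now $K=\mathcal Nw$, where

$$\mathcal N=\mathcal LH=\frac{(\operatorname{adj}Q)P}{q_1}\cdot\frac H{q_0}.$$

The first factor is fixed and holomorphic near the closed annulus $1/\gamma\le|z|\le1$. Consequently

$$\sum_i|\mathcal N_i|\max(1,\gamma^{-i})\le C\|H/q_0\|\le\ell^A,$$

and (9) follows after enlarging $A$.

**4. The guiding rule.** The vector $\mathbf x_j$ depends on the whole itinerary, so we use a prediction of it. Let $\hat{\mathbf x}_j$ be its value when blocks $0,\dots,j-1$ are kept and all later symbols are replaced by one fixed symbol.

Iterating (8) gives $\mathbf x_j=\sum_{i\ge1}g_i\mathbf X_{j-i}$, with $|g_i|\le(1+\varepsilon)^i$ by induction. By (6),

$$|\mathbf x_j-\hat{\mathbf x}_j|\le\frac{C\sqrt\ell}h\sum_{i\ge1}\Big(\frac{1+\varepsilon}\gamma\Big)^i\le\frac{C\sqrt\ell}h.\tag{10}$$

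Call an itinerary *guided* if $\langle\hat{\mathbf x}_j,\mathbf b_j\rangle\le-\delta|\hat{\mathbf x}_j|$ for every $j\ge0$. The prediction depends only on earlier blocks. By (7), guided itineraries have at least $(\kappa m^{s\ell})^j$ different initial segments of length $j\ell$.

**5. Guided itineraries give solutions.** Let $h\ge\ell^{A_1}$, with $A_1$ a sufficiently large constant. We prove by induction that $|\mathbf w_j|\le\rho$ along a guided itinerary.

Assume this for all earlier blocks. By (4), (9) and (10), we have $|K_n|\le\eta h$ in block $j$, and

$$|\mathbf X_j-\mathbf b_j|\le\delta/8,\qquad|\mathbf x_j-\hat{\mathbf x}_j|\le\delta/8.$$

Hence $t=|\hat{\mathbf x}_j|$ is at most $(1+\varepsilon)\rho+\delta/8=\rho+\delta/4$. The guiding rule gives

$$|\hat{\mathbf x}_j+\mathbf b_j|^2\le t^2-2\delta t+B^2\le(\rho-\delta/2)^2.$$

By convexity, the last inequality need only be checked at the endpoints. At $t=0$ it follows from $\rho-\delta/2\ge2B$. At $t=\rho+\delta/4$ it follows from

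$$(\rho-\delta/2)^2-(\rho-3\delta/4)^2=B^2+3\delta^2/16.$$

Thus $|\mathbf w_j|\le\rho-\delta/2+\delta/4<\rho$, which completes the induction.

Every guided itinerary is therefore followed by a solution of (2), and

$$E(h)\ge s\log m-\ell^{-1}\log(1/\kappa).$$

Taking $\ell=\lfloor h^{1/A_1}\rfloor$ proves Theorem 2. ∎

## THE LARGEST POSSIBLE ENTROPY

*Proof of Theorem 3.* We use Gromov's volume argument (Enseign. Math. 49, 2003). Let $\Gamma_n\subset\mathbb C^{s(n+k)}$ be the set of complex solutions of $n$ consecutive steps of (2). It is defined by $sn$ equations of degree at most $m$.

**Nondegenerate case.** The terms of degree $m$ are a nonzero multiple of $\mathcal T(Y^m)$. Here $\mathcal T$ is the block Toeplitz matrix of $Q$, and the power is taken coordinatewise. A nonzero left null vector of $\mathcal T$ would give a nonzero polynomial row annihilating $Q(z)$. So $\mathcal T$ has rank $sn$, and the cone $\mathcal T(Y^m)=0$ has dimension $sk$.

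This cone contains all directions at infinity of $\Gamma_n$. Thus every irreducible component of $\Gamma_n$ has dimension at most $sk$. By Bézout's inequality, their degrees sum to at most $m^{sn}$.

**Degenerate explicit case.** Here $\Gamma_n$ is a graph over the $sk$ starting values. Some nonzero polynomial row annihilates $Q(z)$. Its shifts give $n-O(1)$ independent combinations of the equations in which $f$ cancels. These combinations are linear, so $\deg\Gamma_n\le m^{(s-1)n+O(1)}$.

In both cases, let $V$ be a component of dimension $p$, and let $v_p$ be the volume of the unit ball of $\mathbb C^p$. The volume of $V$ in a ball of radius $r$ is at most $(\deg V)v_pr^{2p}$. By Lelong's inequality it is at least $v_pr^{2p}$ when the centre lies on $V$. So an $\epsilon$-separated subset of $V$ in a ball of radius $r$ has at most $(\deg V)(1+2r/\epsilon)^{2p}$ points.

Solution segments bounded by $M$ lie in a ball of radius $O(\sqrt n)$, so the second factor grows only polynomially in $n$. Summing over components and taking exponential growth rates proves both bounds. ∎

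**Application to ODE solvers**

- **Explicit Runge–Kutta case.** The equations are $Y_n^1-Y_{n-1}^1=h\sum b_jf(Y_{n-1}^j)$ and $Y_n^i-Y_n^1=h\sum_{j<i}a_{ij}f(Y_n^j)$ for $i\ge2$. Thus
$$q=\pm z\,a_{21}a_{32}\cdots a_{s,s-1}b_s.$$
For (1) and large $h$, the Euler, Heun and classical fourth-order methods have entropies exactly $\log2$, $\log4$ and $\log16$. When the product vanishes, Theorem 1 still gives a horseshoe.

- **Linear multistep case.** Here $s=1$, and $q$ is the nonzero polynomial of weights of $f$. Every such method, explicit or implicit, has $E(h)\to\log2$ for (1).

- **Predictor–corrector case.** With $\mu$ corrections and a final evaluation, $s=\mu+1$ and $q=\pm\beta^\mu\sigma^*(z)$. Here $\beta\ne0$ is the implicit weight of the corrector and $\sigma^*\not\equiv0$ is the weight polynomial of the predictor. Every such pair has $E(h)\to(\mu+1)\log2$ for (1).

- **Lorenz case.** With positive parameters and Rayleigh number greater than $1$, the Lorenz system has three simple equilibria. The classical fourth-order method then has $E(h)\ge4\log3$ for large $h$, whether or not the flow is chaotic.

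Chaos for (1) is thus forced for nondegenerate schemes and for explicit Runge–Kutta methods. Two examples show that it can fail outside these classes.

Example 1: *an implicit one-step method.* Kahan's method can be written as

$$y_{n+1}=y_n+h\Big(2f\big(\tfrac{y_n+y_{n+1}}2\big)-\tfrac12f(y_n)-\tfrac12f(y_{n+1})\Big)$$

(Celledoni, McLachlan, Owren and Quispel, J. Phys. A 46, 2013). For (1) and $h>2$ it is a Möbius map, so its entropy is zero.

Example 2: *an explicit two-step method.* Put

$$\Delta(y,v)=f(y)-\tfrac12f(y+v)-\tfrac12f(y-v),\qquad v_n=y_n-y_{n-1}-hf(y_{n-1}).$$

Define

$$y_{n+1}=y_n+hf(y_n)+h\Delta(y_n,v_n)+h\Delta\big(y_n,\tfrac h4f(y_n)\big).$$

This is a consistent, zero-stable, explicit five-stage scheme of the form (2). We show that **$E(h)=0$ for (1) and all large $h$**.

By the variational principle and Poincaré recurrence, it suffices to show that there are only finitely many bounded, two-sided, recurrent solutions. For (1), $\Delta(y,v)=v^2$. With $p_n=hv_n$ and $u_n=h^2f(y_n)$, the scheme becomes

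$$p_{n+1}=p_n^2+u_n^2/16,\qquad h(y_{n+1}-y_n)=u_n+p_{n+1}.\tag{11}$$

Boundedness forces $0\le p_n\le1$. Hence $|u_n|\le4$ and $|y_{n+1}-y_n|\le5/h$. For large $h$, the whole solution therefore lies within $1/4$ of a single equilibrium. There $|f'|\ge1/2$, so (11) gives

$$|u_n+p_{n+1}|\le2|u_{n+1}-u_n|/h\le16/h.$$

It follows that $p_{n+1}=\psi(p_n)+O(1/h)$, where $\psi(p)=8-4\sqrt{4-p^2}$. This function is increasing, with fixed points $0$ and $16/17$.

Fix a small $\tau>0$ and take $h$ large. Suppose $p_n$ is at least $\tau$ from both fixed points. By monotonicity of $\psi$, all later terms then stay a fixed distance to one side of $p_n$, which contradicts recurrence. One step cannot join the two $\tau$-neighbourhoods. So a recurrent solution stays within $\tau$ of a single $p_*\in\{0,16/17\}$.

Take two such solutions with the same equilibrium and the same $p_*$. Denote their differences by tildes, and put $S=\sup_n|\tilde p_n|$. The second equation of (11) gives $|\tilde u_n+\tilde p_{n+1}|\le4\sup|\tilde u|/h$, so $\tilde u_n=-\tilde p_{n+1}+O(S/h)$. The first equation then gives

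$$(1-p_*/8)\,\tilde p_{n+1}=2p_*\,\tilde p_n+O\big((\tau+1/h)S\big).$$

The two coefficients are $1$ and $0$, or $15/17$ and $32/17$. In both cases they differ by $1$. Taking suprema over $n\in\mathbb Z$ yields $S\le C(\tau+1/h)S$. So $S=0$, and the solutions coincide. There are at most four recurrent solutions. ∎

**Conclusion**

No choice of order, stages or coefficients frees an explicit Runge–Kutta, linear multistep or P(EC)$^\mu$E method from chaos on the logistic equation at large steps. For nondegenerate schemes, the limiting entropy is exactly $\log2$ per evaluation of $f$. Examples 1 and 2 show that degenerate implicit or multistep schemes can escape.

The chaos proved here is topological, and the chaotic set need not attract. Two questions remain open: whether Theorem 2(b) holds without the spanning assumption, and whether the large-step conclusion of Theorem 1 holds for all smooth scalar equations with two simple equilibria.
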